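\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.8in,9in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\P}{\widehat P}
\newcommand{\Q}{\widehat Q}

\title{Counting Great Webs in Reducible Dehn Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a knot in $S^3$ that is not a cable has a reducible surgery, with a minimal reducing surface $P$ having $p$ boundary components. We show that a minimal sphere meeting $P$ essentially either contains four disjoint great webs and meets the knot at least $24$ times, or contains a curve that separates two great webs and meets $P$ fewer than $p/2$ times. We also verify the Cabling Conjecture for knots with an essential tangle decomposition on at most five strings. The conjecture itself is not settled here.
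\end{abstract}

\section{Introduction}

Write $S^3_r(K)$ for the manifold obtained by $r$-surgery on a nontrivial knot $K\subset S^3$. If $K$ is a cable, a term we take to include torus knots, then surgery along the slope of the cabling annulus is reducible. No other examples are expected.

\begin{conjecture}[Cabling Conjecture \cite{GS}]
If $S^3_r(K)$ is reducible, then $K$ is a cable and $r$ is the slope of its cabling annulus.
\end{conjecture}

A reducing slope is a nonzero integer \cite{Ga,GL1}, and the surgered manifold has a lens space summand \cite{GL2}. The conjecture holds for satellite knots \cite{Sch}, strongly invertible knots \cite{EM}, alternating knots \cite{MT} and arborescent knots \cite{Wu}, among others.

One line of attack intersects a reducing sphere with a sphere in $S^3$. Gordon and Luecke \cite{GL2} showed that the resulting graph contains a \emph{great web}. Hoffman \cite{Ho1,Ho2} restricted the cycles in such a web and deduced the conjecture for bridge number $b\le4$. Zufelt \cite{Zu} proved that the number of vertices of a great web is a proper multiple of the order $l$ of the lens space. Grove \cite{Gr} found a second web and reached $b\le5$.

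We ask how many great webs the Gordon--Luecke argument produces. The answer depends on whether the sphere in $S^3$ carries a curve that is short with respect to the reducing sphere. The terms in the following statement are defined in Section~\ref{sec:background}.

\begin{theorem}\label{thm:main}
Suppose $K$ is not a cable and $S^3_r(K)$ is reducible. Let $P$ be a minimal reducing surface, with $p$ boundary components, and let $\Q$ be a minimal admissible sphere, meeting $K$ in $q$ points. Let $v\ge 2l$ be the least number of vertices in a great web on $\Q$. Then at least one of the following holds.
\begin{enumerate}
\item The sphere $\Q$ contains four pairwise disjoint great webs, and $q\ge 6v$.
\item Some simple closed curve on $Q$ meets $P$ in fewer than $p/2$ points and has a great web on each side, and $q\ge 2v+4$.
\end{enumerate}
\end{theorem}

The number $q$ is at most twice the bridge number. It is also at most the number of boundary components of any essential meridional planar surface. Recall that $K$ has an \emph{essential $n$-string tangle decomposition} if its exterior contains such a surface with $2n$ boundary components.

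\begin{corollary}\label{cor:tangles}
Suppose $K$ is not a cable and has a reducible surgery. Let $n$ be the bridge number of $K$, or the number of strings in an essential tangle decomposition of $K$.
\begin{enumerate}
\item We have $n\ge 2l+2$. In particular, the Cabling Conjecture holds for every knot with an essential tangle decomposition on at most five strings.
\item If $n<6l$, and so in particular if $n\le 11$, then there is an unknot that links $K$ essentially or compresses $Q$, and that meets $P$ in fewer than $p/2$ points.
\end{enumerate}
\end{corollary}

Here an unknot links $K$ essentially if the two form a non-split link.

These results fall well short of the Cabling Conjecture, and we should be precise about what they add. For bridge number, Corollary~\ref{cor:tangles}(1) is Grove's bound; our contribution there is a short proof that also covers tangle decompositions. The new content is the dichotomy of Theorem~\ref{thm:main}. It shows that short curves are the only obstacle to proving the conjecture for $b\le 11$. We have not removed that obstacle.

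The methods are those of \cite{GL2}, as presented in \cite{Go}. Derivatives, relative derivatives and inherited types are due to Gordon and Luecke. We derive the versions we need from a single index inequality. The idea of extracting webs from both sets of switches, and from more than one type, comes from \cite{Ho1,Gr}.

Section~\ref{sec:background} sets up the graphs and Section~\ref{sec:types} develops the index inequality. Section~\ref{sec:short} analyzes short curves. The theorem and its corollary are proved in Section~\ref{sec:count}.

\section{Background}\label{sec:background}

Throughout, $K$ is not a cable, $X$ is its exterior, and $M=S^3_r(K)$ is reducible.

\subsection{Construction of the graphs $G_P$ and $G_Q$}

Choose an essential sphere $\P\subset M$ that meets the surgery solid torus in as few meridian disks as possible, say $u_1,\dots,u_p$ in order. We call $P=\P\cap X$ a \emph{minimal reducing surface}. It is incompressible and boundary-incompressible. The number $p$ is even because $\P$ separates, and $p\ge4$ because $K$ is not a cable.

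Let $\Q\subset S^3$ be a sphere that meets $K$ transversely in $q>0$ points, and put $Q=\Q\cap X$. Call $\Q$ \emph{admissible} if $Q$ is transverse to $P$, each component of $\partial Q$ meets each component of $\partial P$ once, and no arc of $P\cap Q$ is boundary-parallel in $P$. No such arc is then boundary-parallel in $Q$, since $P$ is essential.

Thin position provides an admissible sphere with $q\le 2b$; see \cite{Ga} and \cite[\S2]{Gr}. An essential meridional planar surface can also be made admissible. Indeed, after $P\cap Q$ is minimized, an outermost boundary-parallel arc of $P$ would join distinct components of $\partial Q$ and so give a boundary compression of $Q$.

From now on $\Q$ is \emph{minimal}, meaning that it is admissible with $q$ least. The arcs of $P\cap Q$ are the edges of a graph $G_P$ on $\P$, with fat vertices $u_1,\dots,u_p$. They are also the edges of a graph $G_Q$ on $\Q$, whose vertex set we identify with $V=K\cap\Q$. Each end of an edge in one graph is labeled by the corresponding vertex of the other.

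\begin{lemma}\label{lem:connected}
The graph $G_Q$ is connected, and we may assume that $P\cap Q$ contains no circles.
\end{lemma}

\begin{proof}
Since $P$ is incompressible and $X$ is irreducible, we can remove the circles that bound disks in $Q$ without changing the arcs. Once $G_Q$ is known to be connected, this removes all circles.

Suppose $G_Q$ is disconnected. Then some curve $\delta\subset Q$ misses $P$ and has vertices on both sides. If $\delta$ bounds a disk in $X$, we may take the disk disjoint from $P$. An innermost circle argument then gives a compressing disk for $Q$ that misses $P$. Compressing along it yields admissible spheres with smaller $q$, a contradiction.

Otherwise $K$ does not lie in a ball in the solid torus $S^3\setminus N(\delta)$. Surgery on $K$ in this solid torus is reducible, since the result contains $\P$. By \cite{Sch}, $K$ is cabled in the solid torus and $r$ is the cabling slope. The cabling annulus caps off to a sphere in $M$ that cuts off a lens space. As $M$ is reducible, this sphere is essential, contrary to $p\ge4$.
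\end{proof}

Orient $K$, and call the two sides of $\Q$ upper and lower. A vertex of $G_Q$ is \emph{positive} if $K$ crosses upward there, and \emph{negative} otherwise. Half of the vertices have each sign. A set of vertices is \emph{uniform} if its members have the same sign. An edge is \emph{negative} if it joins vertices of opposite signs.

For $S\subset V$, let $d(S)$ be the number of edges with exactly one end in $S$. All valences equal $p$, so $d(S)$ is even. By Lemma~\ref{lem:connected}, $d(S)\ge2$ for every proper nonempty $S$. We apply the words \emph{connected} and \emph{component} to $S$ through the subgraph of $G_Q$ that it spans.

\subsection{Great webs}

\begin{definition}
A nonempty, connected, uniform set $W\subset V$ with $d(W)\le p-2$ is a \emph{great web} if $V\setminus W$ is connected, and a \emph{belt} otherwise.
\end{definition}

A great web lies in a disk of $\Q$ that contains no other vertex. The edges leaving it are its \emph{ghosts}. All Scharlemann cycles of $G_Q$ have the same pair of labels, which we take to be $1,2$, and the same length $l\ge2$ \cite{GL3}. This length is the order of the fundamental group of a lens space summand of $M$. The labels $3,\dots,p$ are called \emph{regular}.

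\begin{theorem}[Hoffman \cite{Ho2}, Zufelt \cite{Zu}]\label{thm:webs}
A great web $W$ has exactly one ghost at each regular label and no other ghosts, so $d(W)=p-2$. It contains a Scharlemann cycle, and $|W|$ is a multiple of $l$ that is greater than $l$.
\end{theorem}

This combines Lemma 2.4, Proposition 3.1 and Corollary 3.2 of \cite{Zu}. The case $d(W)<p-2$ cannot occur. A regular label without a ghost would give a great cycle that is not a Scharlemann cycle, and \cite{Ho2} excludes these.

We shall use one consequence repeatedly:
\begin{equation}\label{eq:short}
\parbox{.85\textwidth}{if $S$ is nonempty and uniform with $d(S)\le p-2$, then either $S$ is a great web or some component of $S$ is a belt.}
\end{equation}
To see this, note that $d$ is additive over the components of $S$, and that one great web already accounts for $p-2$ edges.

\section{Types and Their Derivatives}\label{sec:types}

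Since $r$ is an integer, projection along meridians identifies each component of $\partial P$ with $K$. Let $L\subset V$ be nonempty. An \emph{$L$-interval} is a component of $K\setminus L$, and a \emph{type on $L$} is a choice of orientation for each $L$-interval.

A vertex of $L$ is a \emph{sink} if both adjacent intervals point toward it, and a \emph{source} if both point away from it. Sinks and sources are \emph{switches}. They alternate along $K$, so they are equal in number. At every other vertex of $V$ the type crosses $\Q$ either \emph{up} or \emph{down}. A type without switches is \emph{trivial}.

Let $G(L)$ consist of the edges of $G_P$ that have at least one label in $L$. Its \emph{faces} are the pieces obtained by cutting $P$ along these edges. The boundary of a face alternates between \emph{sides}, which lie on edges, and \emph{corners}, which lie on $\partial P$. Every corner lies in an $L$-interval and is therefore oriented by the type.

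A disk face is \emph{coherent} if all its corners agree with one orientation of its boundary. The type is \emph{good} if no disk face of $G(L)$ is coherent. In the language of \cite{GL2}, a good type is one that is not represented. Our starting point is the following consequence of the absence of torsion in the homology of submanifolds of $S^3$.

\begin{theorem}[Gordon--Luecke \cite{GL2}, Parry \cite{Pa}]\label{thm:parry}
There is a good type on $V$.
\end{theorem}

\subsection{The index inequality}

Fix a good type on $L$, with set of sinks $C$ and set of sources $A$. A side is \emph{attracting} if both adjacent corners point toward it, \emph{repelling} if both point away from it, and \emph{reversing} in either case. Let $\rho(E)$ be the number of reversing sides of a face $E$. This number is even, and it is nonzero for a disk face. Hence $\chi(E)\le\rho(E)/2$ for every face $E$ of $G(L)$.

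For an edge $e$ of $G(L)$, put
\[
\kappa(e)=1-\tfrac12\,\#\{\text{reversing sides of }e\}.
\]
Checking the upper and lower sides of $e$ gives the following values.
\[
\begin{array}{l|c}
\text{ends of }e&\kappa(e)\\\hline
\text{two sinks, two sources, two up, or two down}&0\\
\text{one switch and one non-switch}&1/2\\
\text{a sink and a source, or one up and one down}&1
\end{array}
\]

Now let $E$ be a face of any subgraph of $G(L)$, where we allow $E=P$. Summing over the faces of $G(L)$ inside $E$ gives
\begin{equation}\label{eq:index}
\chi(E)+\sum_{e\text{ interior to }E}\kappa(e)\ \le\ \tfrac12\rho(E).
\end{equation}

\begin{lemma}\label{lem:cut}
We have $d(C)+d(A)\le 2(p-2)$. If the type is trivial, then at most $p-2$ negative edges have an end in $L$.
\end{lemma}

\begin{proof}
Take $E=P$ in \eqref{eq:index} to get $\sum\kappa(e)\le p-2$. By the table, this sum is at least $\frac12(d(C)+d(A))$. For a trivial type, $\kappa=1$ on every negative edge.
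\end{proof}

Suppose next that $E$ is a disk, and orient $\partial E$. Introduce the following counts.
\begin{itemize}
\item $s_+$ and $s_-$ are the numbers of attracting and repelling sides of $E$.
\item $i_+$ and $i_-$ are the numbers of sinks and sources in the interiors of the corners of $E$.
\item $n_+$ and $n_-$ are the numbers of interior edges that join two sinks and two sources, respectively.
\end{itemize}
Going once around $\partial E$ shows that $s_++i_+=s_-+i_-$. Every switch in the interior of a corner is an end of an interior edge. So the sum in \eqref{eq:index} is at least $\frac12(i_++i_-)-n_+-n_-$, and therefore
\begin{equation}\label{eq:disk}
s_++n_++n_-\ge 1+i_-,\qquad s_-+n_++n_-\ge 1+i_+.
\end{equation}

We use the parity rule in the following form. At the two ends of an interior edge of $E$, the curve $\partial E$ crosses $\Q$ in opposite directions. Likewise, the two corners adjacent to a side of $E$ run in opposite directions, one upward and one downward, where they meet that side.

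\begin{lemma}\label{lem:restrict}
If a trivial type is good on $L$, then it is good on every nonempty subset of $L$.
\end{lemma}

\begin{proof}
For a coherent disk face of the smaller graph, all six counts in \eqref{eq:disk} would vanish.
\end{proof}

\subsection{Derivatives}

Let $\tau$ be a good type on $L$ with sinks $C$. Let $L_0\subset L$ be a set, possibly empty, such that $C\cup L_0\neq\emptyset$ and every edge with one end in $L_0$ has its other end in $C\cup L_0$.

Each $(C\cup L_0)$-interval contains at most one source. Choose one of the two directions, upward or downward. Orient each interval that contains a source so that it crosses $\Q$ there in the chosen direction. Every other interval keeps its orientation from $\tau$. The result is a \emph{derivative of $\tau$ relative to $L_0$}, or simply a \emph{derivative} if $L_0=\emptyset$.

\begin{lemma}\label{lem:derivative}
A relative derivative of a good type is good.
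\end{lemma}

\begin{proof}
Suppose $E$ is a coherent disk face for the new type, and orient $\partial E$ accordingly. We apply \eqref{eq:disk} to $\tau$ on $E$.

No sink is interior to a corner, so $n_+=0$. All interior sources are crossed in the same direction, so $n_-=0$ by the parity rule. A side with an end in $C$ is not repelling. Any other side has both ends in $L_0$. Consider the corner along which $\partial E$ arrives at such a side, say at $x\in L_0$. If its interval contains no source, then $\tau$ agrees with $\partial E$ and points toward $x$. If its interval contains a source, then $\tau$ points toward both ends of the interval, and so again toward $x$. Thus $s_-=0$, which contradicts \eqref{eq:disk}.
\end{proof}

Call a nontrivial good type \emph{terminal} if its sinks form a uniform set and so do its sources. Suppose a nontrivial good type is not terminal. After reversing it if necessary, its sources are not uniform. Its derivative is then a nontrivial good type on a smaller set. Iterating, we reach a \emph{terminal descendant}.

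Each switch set of a descendant is contained in a switch set of the original type. In particular, if the original type is not terminal, then both switch sets of the descendant lie in a single switch set of the original. Lemma~\ref{lem:cut} and \eqref{eq:short} give the following.

\begin{lemma}\label{lem:terminal}
Either both switch sets of a terminal type are great webs, or one of them has a belt as a component.
\end{lemma}

\begin{proof}
One of the two sets has $d\le p-2$. If it has no belt as a component, then it is a great web, with $d=p-2$. The other set then has $d\le p-2$ as well.
\end{proof}

\section{Belts and Short Curves}\label{sec:short}

We first show that a good type can be passed to a region cut off by a terminal switch set.

\begin{proposition}\label{prop:inherit}
Let $\tau$ be a good type on $L$, and let $B$ be a subset of one switch set of a terminal descendant of $\tau$. Let $L_0\subset L\setminus B$ be nonempty, and suppose that every edge with one end in $L_0$ has its other end in $L_0\cup B$. Then there is a good type on $L_0$.
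\end{proposition}

\begin{proof}
Reverse $\tau$ if necessary, and choose the direction of each derivative suitably. We obtain successive derivatives $\tau_0,\dots,\tau_n$ such that $\tau_n$ is terminal and $B$ consists of sinks of every $\tau_i$. Let $C_*$ and $A_*$ be the sinks and sources of $\tau_n$.

Put $\sigma_0=\tau_0$. Let $\sigma_{i+1}$ be the derivative of $\sigma_i$ relative to $L_0$, taken with the same direction as $\tau_{i+1}$. We claim that, outside $L_0$,
\begin{equation}\label{eq:compare}
\text{every sink of $\tau_i$ is a sink of $\sigma_i$, and every source of $\sigma_i$ is a source of $\tau_i$.}
\end{equation}
The first statement shows that $B$ consists of sinks of $\sigma_i$. So $\sigma_{i+1}$ is defined, and it is good by Lemma~\ref{lem:derivative}.

Assume \eqref{eq:compare} for $i$. Then each interval $I$ of $\sigma_{i+1}$ lies in an interval of $\tau_{i+1}$. If $I$ contains a source of $\sigma_i$, then $\sigma_{i+1}$ and $\tau_{i+1}$ agree on $I$. If it does not, then $\sigma_{i+1}$ points toward any endpoint of $I$ that is a sink of $\sigma_i$. Both parts of \eqref{eq:compare} follow for $i+1$.

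Write $\sigma=\sigma_n$. Let $J$ be an oriented subarc of an $L_0$-interval, with ends in $V$. A \emph{peak} of $J$ is a sink of $\sigma$ in the interior of $J$, or an end of $J$ toward which $\sigma$ points. Call a peak \emph{bad} if $J$ crosses it in the direction opposite to that in which $K$ crosses $C_*$. Call an interior source \emph{helpful} if $J$ crosses it in the direction in which $K$ crosses $A_*$. Put
\[
f(J)=\#\{\text{helpful sources}\}-\#\{\text{bad peaks}\}.
\]
Peaks and sources alternate along $J$, so $f(J)+f(-J)\ge-1$. Hence at least one orientation of $J$ has $f\ge0$.

We now define a type on $L_0$. An interval that misses $B$ is given an orientation with $f\ge0$. An interval $I$ that meets $B$ is oriented along $K$. We claim that in the second case $f(J)\ge0$ for every subarc $J\subset I$ each of whose ends is an end of $I$ or a point of $B$.

By \eqref{eq:compare}, every source in $I$ belongs to $A_*$ and is helpful. Between two consecutive sources in $I$ there is a sink of $\tau_n$. By \eqref{eq:compare} again, it is the unique peak between them, and this peak is not bad. So only the first and last peaks of $I$ can be bad.

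Suppose $J$ contains the first peak and that peak is bad. Then $J$ also contains a later point of $B$, and hence a source lying before every point of $B\cap I$. In the same way, a bad last peak in $J$ gives a source in $J$ lying after every point of $B\cap I$. These two sources are distinct, so $f(J)\ge0$ as claimed.

Finally, suppose the new type has a coherent disk face $E$. The corners of $E$ end at labels in $L_0\cup B$, so each corner has $f\ge0$. Apply \eqref{eq:disk} to $\sigma$ on $E$. By the parity rule, each attracting side and each interior edge joining two sinks accounts for exactly one bad peak. Each interior edge joining two sources accounts for exactly one source that is not helpful. The first inequality in \eqref{eq:disk} therefore gives $\sum f\le-1$, where the sum is over the corners of $E$. This is a contradiction.
\end{proof}

Call a belt $B$ \emph{typed} if every component of $V\setminus B$ carries a good type. A \emph{region} is a pair $(B,L)$, where $B$ is any belt and $L$ is a component of $V\setminus B$ that carries a good type. The set $V\setminus L$ is connected. Since $V\setminus B$ has another component, $d(L)\le p-4$.

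\begin{lemma}\label{lem:region}
Let $(B,L)$ be a region. Then either $L$ contains two disjoint great webs, or there is a region $(B',L')$ with $L'\subset L$ and $B'\subset B\cup L$ such that $L'$ properly contains a great web of sign opposite to $B'$.
\end{lemma}

\begin{proof}
We induct on $|L|$. Suppose a belt $B_1$ lies in $L$. Since $V\setminus L$ is connected, some component $L_1$ of $V\setminus B_1$ is a proper subset of $L$. If $L_1$ carries a good type, we are done by induction.

Assume first that the good type on $L$ is nontrivial, and take a terminal descendant. By Lemma~\ref{lem:terminal}, either its switch sets are two disjoint great webs in $L$, or one of them has a belt $B_1$ as a component. In the second case $L_1$ carries a good type by Proposition~\ref{prop:inherit}.

Assume now that the type is trivial. Let $S$ be the set of vertices of $L$ whose sign is opposite to that of $B$. If $S$ were empty, then $L$ would be a great web with $d(L)\le p-4$, contrary to Theorem~\ref{thm:webs}. Every edge leaving $S$ is negative, so $d(S)\le p-2$ by Lemma~\ref{lem:cut}.

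If a component $B_1$ of $S$ is a belt, then $L_1$ carries a good type by Lemma~\ref{lem:restrict}. Otherwise $S$ is a great web by \eqref{eq:short}. In that case $S\ne L$, because $d(S)=p-2>d(L)$, and we may take $(B',L')=(B,L)$.
\end{proof}

\begin{proposition}\label{prop:belt}
If there is a typed belt, then alternative (2) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $B$ be a typed belt. The values of $d$ on the components of $V\setminus B$ add up to $d(B)\le p-2$. So we may choose distinct components $L_1$ and $L_2$ with $d(L_1)<p/2$.

Both $L_1$ and its complement are connected. Hence there is a simple closed curve on $Q$ that separates them and crosses only the $d(L_1)$ edges leaving $L_1$. By Lemma~\ref{lem:region}, each $L_i$ contains a great web. So the curve has a great web on each side.

If there are two disjoint great webs of the same sign, then $q\ge4v\ge2v+4$. Otherwise there cannot be three disjoint great webs, so the second outcome of Lemma~\ref{lem:region} holds for both $L_1$ and $L_2$. It gives regions $(B_i',L_i')$ whose webs have opposite signs. Then $B_1'$ and $B_2'$ have opposite signs and are disjoint. Since $L_i'\subset L_i$ and $B_i'\subset B\cup L_i$, the four sets $L_1',B_1',L_2',B_2'$ are pairwise disjoint. Each $L_i'$ has at least $v+1$ vertices, so $q\ge2v+4$.
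\end{proof}

\section{Counting Great Webs}\label{sec:count}

A type $\tau$ on $V$ divides the vertices into four \emph{classes}: sinks, sources, up vertices and down vertices. Its \emph{conjugate} $\bar\tau$ is obtained by reversing all the intervals below $\Q$. Each face of $G_P$ lies on one side of $\Q$, so $\bar\tau$ is good whenever $\tau$ is. The two switch sets of $\bar\tau$ are the up and down classes of $\tau$. In particular, either two or four of the classes are nonempty.

\begin{lemma}\label{lem:notall}
The nonempty classes of a good type on $V$ cannot all be great webs.
\end{lemma}

\begin{proof}
Suppose they are, and let $k\in\{2,4\}$ be their number. Let $H\subset G_P$ consist of the edges that join different classes. By Theorem~\ref{thm:webs}, each of $u_3,\dots,u_p$ has valence $k$ in $H$, and $u_1,u_2$ have valence zero. An edge of a Scharlemann cycle in one of the webs joins $u_1$ to $u_2$. So these two vertices lie in the same complementary region of $H$.

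Choose a component $H_0$ of $H$ that is innermost as seen from $u_1$, and let $j$ be its number of vertices. It has $2-j+kj/2$ complementary disks in $\P$, and all but one of them contain no fat vertex. By \eqref{eq:index}, each of these empty disks has at least two reversing sides.

If $k=2$, there is one empty disk. But every edge of $H$ has $\kappa=1$, so there are no reversing sides at all. If $k=4$, there are $j+1$ empty disks, which require $2j+2$ reversing sides. But $H_0$ has $2j$ edges, and each has at most one reversing side. Both cases are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:belt}, we may assume that there is no typed belt. Let $\tau$ be a good type on $V$, given by Theorem~\ref{thm:parry}.

Suppose $\tau$ or $\bar\tau$ is trivial. Its two classes are the set of positive vertices and the set of negative vertices. Each has $d\le p-2$ by Lemma~\ref{lem:cut}. Any belt would be typed, by Lemma~\ref{lem:restrict}. So both classes are great webs by \eqref{eq:short}, contrary to Lemma~\ref{lem:notall}.

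Thus $\tau$ and $\bar\tau$ are both nontrivial. Choose a terminal descendant of each. A belt that is a component of one of their switch sets would be typed, by Proposition~\ref{prop:inherit}. So by Lemma~\ref{lem:terminal}, all four of these switch sets are great webs. Two of them lie among the switches of $\tau$, and two among the switches of $\bar\tau$. They are therefore pairwise disjoint.

By Lemma~\ref{lem:notall}, $\tau$ and $\bar\tau$ are not both terminal. Say $\bar\tau$ is not. Then one of its two switch sets contains two disjoint great webs. These sets have equal size, so $\bar\tau$ has at least $4v$ switches. The type $\tau$ has at least $2v$ switches, and so $q\ge6v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tangles}]
We have $q\le2n$ by Section~\ref{sec:background}, and $v\ge2l$ by Theorem~\ref{thm:webs}. Either alternative of Theorem~\ref{thm:main} gives $q\ge2v+4$. Hence $n\ge2l+2\ge6$. For a cable, the only reducing slope is the cabling slope \cite{Sch}, so the Cabling Conjecture holds when $n\le5$.

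If $n<6l$, then $q<6v$, and alternative (2) holds. Its curve lies on a sphere, so it is unknotted, and it separates the punctures of $Q$. If it bounds a disk in $X$, then it is a compressing curve of $Q$, in the sense that it is essential in $Q$ and null-homotopic in $X$. Otherwise it forms a non-split link with $K$.
\end{proof}

Scharlemann's theorem \cite{Sch} says that an unknot which links $K$ essentially cannot be disjoint from $P$. Theorem~\ref{thm:main} shows what a quantitative version of that statement would give.

\begin{question}
Must every curve that separates the punctures of a minimal admissible sphere meet $P$ in at least $p/2$ points?
\end{question}

A positive answer would prove the Cabling Conjecture for all knots of bridge number at most $11$, and for all knots with an essential tangle decomposition on at most $11$ strings.

\begin{thebibliography}{GL3}
\bibitem[EM]{EM} M. Eudave-Mu\~noz, \emph{Band sums which yield composite links. The cabling conjecture for strongly invertible knots}, Trans. Amer. Math. Soc. 330 (1992), 463--501.
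\bibitem[Ga]{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987), 479--536.
\bibitem[GS]{GS} F. Gonz\'alez-Acu\~na and H. Short, \emph{Knot surgery and primeness}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 89--102.
\bibitem[Go]{Go} C. McA. Gordon, \emph{Combinatorial methods in Dehn surgery}, Lectures at Knots '96, World Scientific, 1997, 263--290.
\bibitem[GL1]{GL1} C. McA. Gordon and J. Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 97--101.
\bibitem[GL2]{GL2} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989), 371--415.
\bibitem[GL3]{GL3} C. McA. Gordon and J. Luecke, \emph{Reducible manifolds and Dehn surgery}, Topology 35 (1996), 385--409.
\bibitem[Gr]{Gr} C. Grove, \emph{Cabling Conjecture for small bridge number}, arXiv:1507.01317.
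\bibitem[Ho1]{Ho1} J. A. Hoffman, \emph{Reducing spheres after Dehn surgery}, Ph.D. thesis, University of Texas at Austin, 1995.
\bibitem[Ho2]{Ho2} J. A. Hoffman, \emph{There are no strict great $x$-cycles after a reducing or $P^2$ surgery on a knot}, J. Knot Theory Ramifications 7 (1998), 549--569.
\bibitem[MT]{MT} W. Menasco and M. Thistlethwaite, \emph{Surfaces with boundary in alternating knot exteriors}, J. Reine Angew. Math. 426 (1992), 47--65.
\bibitem[Pa]{Pa} W. Parry, \emph{All types implies torsion}, Proc. Amer. Math. Soc. 110 (1990), 871--875.
\bibitem[Sch]{Sch} M. Scharlemann, \emph{Producing reducible 3-manifolds by surgery on a knot}, Topology 29 (1990), 481--500.
\bibitem[Wu]{Wu} Y.-Q. Wu, \emph{Dehn surgery on arborescent knots}, J. Differential Geom. 43 (1996), 171--197.
\bibitem[Zu]{Zu} N. Zufelt, \emph{Divisibility of great webs and reducible Dehn surgery}, arXiv:1410.3442.
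\end{thebibliography}

\end{document}
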